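# Norm convergence of Taylor series and dilations in de Branges–Rovnyak spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the non-extreme de Branges–Rovnyak spaces $\mathcal H(b)$ in which every Taylor series converges in norm. This happens exactly when $1-|b|^2$ is a Muckenhoupt $A_2$ weight and, on every arc, $b$ differs in mean from a multiple of a monomial by $O(\sqrt{1-|b|^2})$. The degree of the monomial may depend on the arc, and this freedom is essential. We also compute the norm of the dilation $f\mapsto f(r\,\cdot)$ up to absolute constants, which characterizes the spaces in which dilations converge.

## 1. Introduction

Let $b$ be a non-extreme point of the unit ball of $H^\infty$, so that $w=1-|b|^2$ has integrable logarithm on $\mathbb T$. Let $a$ be the outer function with $|a|^2=w$ and $a(0)>0$, and put $\phi=b/a$. The de Branges–Rovnyak space is $\mathcal H(b)=(1-T_bT_{\bar b})^{1/2}H^2$, with the range norm.

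Polynomials are dense in $\mathcal H(b)$ [S2]. Nevertheless, Chevrot, Guillot and Ransford [CGR] showed in 2010 that the dilations $f_r(z)=f(rz)$, and hence the Taylor series, of a function $f\in\mathcal H(b)$ can diverge. This left the following problem.

> For which $b$ do the Taylor series, or the dilations, of all $f\in\mathcal H(b)$ converge in norm?

### Previous results

* **Sufficiency.** Sarason [S1, S2] proved that $\mathcal H(b)=aH^2$ if and only if $w\in A_2$ and $(a,b)$ is a *corona pair*, meaning $\inf_{\mathbb D}(|a|+|b|)>0$. In this case Taylor series converge by the Hunt–Muckenhoupt–Wheeden theorem [HMW].
* **Necessity.** Ghara, Mashreghi and Ransford [GMR, Corollary 6.11] showed that convergence of all Taylor series forces $\sup_n\|z^n\|_{\mathcal H(b)}<\infty$. By [S1] this is equivalent to $1/w\in L^1$. In 2026 Ransford [R] proved that this condition does not ensure convergence of any summability method. Other divergence theorems appear in [EFKMR, MR1, MPR2, PR].
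* **The local Dirichlet space.** For $\phi=z/(1-z)$, dilations converge [S3]. Mashreghi, Parisé and Ransford [MPR1] proved that the Cesàro means of order $\alpha$ converge exactly when $\alpha>1/2$.

To my knowledge, no necessary and sufficient condition on $b$ was known for either question.

### New results

Integrals and lengths on $\mathbb T$ refer to normalized Lebesgue measure. Write $\langle u\rangle_I$ for the mean of $u$ over an arc $I$, and $\langle u\rangle_\lambda$ for its Poisson integral at $\lambda\in\mathbb D$. Put
$$\operatorname{Var}_\lambda u=\langle|u|^2\rangle_\lambda-|\langle u\rangle_\lambda|^2=\min_{c\in\mathbb C}\langle|u-c|^2\rangle_\lambda .$$
Recall that $w\in A_2$ means $\sup_I\langle w\rangle_I\langle1/w\rangle_I<\infty$. Let $P_+$ be the Riesz projection and $P_-=1-P_+$.

**Theorem A.** *For non-extreme $b$, the following are equivalent.*

(i) *The Taylor series of every $f\in\mathcal H(b)$ converges to $f$ in norm. That is, $(z^n)_{n\ge0}$ is a Schauder basis of $\mathcal H(b)$.*

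(ii)
$$\sup_{\lambda\in\mathbb D}\ \Big\langle\frac1{1-|b|^2}\Big\rangle_\lambda\ \inf_{N\in\mathbb Z}\Big(1-|\langle\bar z^Nb\rangle_\lambda|^2\Big)<\infty .$$

(iii) *We have $1-|b|^2\in A_2$, and there is a constant $C$ such that, for every arc $I$,*
$$\inf_{N\in\mathbb Z,\ c\in\mathbb C}\int_I|b-cz^N|\le C\int_I\sqrt{1-|b|^2}.$$

Section 5 shows that the $A_2$ condition alone is not sufficient and that the corona condition is not necessary.

**Theorem B.** *For non-extreme $b$ and $0<r<1$, let $D_rf=f_r$ and*
$$\Lambda(r)^2=\sup_{|\lambda|\le r}\Big(\langle w|\phi_r|^2\rangle_\lambda+\operatorname{Var}_\lambda P_-(\bar b\phi_r)\Big).$$
*Then*
$$\tfrac12\Lambda(r)\le\|D_r\|_{\mathcal H(b)\to\mathcal H(b)}\le\big(1+4e\,\Lambda(r)^2\big)^{1/2}.$$
*Consequently, $f_r\to f$ for every $f\in\mathcal H(b)$ if and only if $\sup_r\Lambda(r)<\infty$.*

### Method

We start from the idea of [MPR1], which builds on [MR2]. One transfers a coefficient multiplier to an explicit operator, bounds it below by a rank-one block, and applies Banach–Steinhaus. Here we use one rank-one block for each degree $n$ and each $\lambda\in\mathbb D$. It comes from a commutator with a Blaschke factor, a familiar device in weighted estimates for $P_+$.

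Two further steps are needed. First, these rank-one bounds together force $b$ to be locally close to a monomial. Second, the degree of that monomial can be chosen constant on each component of $\{|a|<\varepsilon\}$.

The final splitting into locally analytic and anti-analytic symbols is in the spirit of [ACS]. With $N=0$, condition (ii) is akin to the matrix $A_2$ condition of [VY].

## 2. Preliminaries

The $L^2$ norm is $\|\cdot\|$, and $H_uF=P_-(uF)$. Constants $C$ may depend on $b$, but never on points, arcs or degrees. For $\lambda\in\mathbb D$ put
$$\kappa=\kappa_\lambda=\frac{\sqrt{1-|\lambda|^2}}{1-\bar\lambda z},\qquad \omega=\frac{z-\lambda}{1-\bar\lambda z}.$$
Then $\langle u\rangle_\lambda=\int u|\kappa|^2$, and $\omega\bar\kappa=z\kappa$ on $\mathbb T$.

Let $I_\lambda$ be the open arc with centre $\lambda/|\lambda|$ and length $1-|\lambda|$, with $I_0=\mathbb T$. Up to endpoints, every arc has this form. We have $\langle|u|\rangle_{I_\lambda}\le C\langle|u|\rangle_\lambda$.

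Each $u\in L^2$ splits as $u=\langle u\rangle_\lambda+p+q$, where $p,\bar q\in\omega H^2$. The three terms are orthogonal for the weight $|\kappa|^2$. If $\bar q=\omega g$, then $q\kappa=\overline{zg\kappa}\perp H^2$. Hence $H_u\kappa=q\kappa$, and similarly $H_{\bar u}\kappa=\bar p\kappa$. In particular,
$$\operatorname{Var}_\lambda u=\|H_u\kappa\|^2+\|H_{\bar u}\kappa\|^2,\qquad \operatorname{Var}_\lambda P_-u=\|H_u\kappa\|^2. \tag{1}$$

We use three published theorems.

**Hunt–Muckenhoupt–Wheeden [HMW].** We have $w\in A_2$ if and only if $\sup_\lambda\langle w\rangle_\lambda\langle1/w\rangle_\lambda<\infty$. In that case $P_\pm$ are bounded on $L^2(w)$ and on $L^2(1/w)$.

**Bloom [B].** Suppose that $w=|a|^2\in A_2$, that $u\in L^2$, and that $\inf_c\langle|u-c|\rangle_I\le K\langle|a|\rangle_I$ for all arcs. Then
$$\|[u,P_+]F\|\le CK\|aF\|\qquad(F\in L^\infty).$$
For bounded $u$ this extends to $F\in L^2$. Note that $[u,P_+]F=H_uF$ when $F$ is analytic.

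(This is Bloom's theorem for the weights $w$ and $1$, usually stated for the conjugation operator $\mathcal C$. We have $2P_+=1+i\mathcal C+E$, where $E$ is the mean. Applying the adjoint of $[u,\mathcal C]$ to $1$ and using [HMW] gives $\|(u-Eu)/a\|\le CK$. This bounds $[u,E]$ by Cauchy–Schwarz.)

**Bonsall's theorem, in Treil's form [T, Theorem 1.1].** Let $X$ be a separable Hilbert space. Every Hankel operator $\Gamma:H^2\to H^2_-(X)$ satisfies $\|\Gamma\|\le2\sqrt e\,\sup_\lambda\|\Gamma\kappa_\lambda\|$.

Write $\delta_I=\langle w\rangle_I^{1/2}$. If $w\in A_2$ and $I=I_\lambda$, then
$$|a(\lambda)|\asymp\langle w\rangle_\lambda^{1/2}\asymp\delta_I\asymp\langle|a|\rangle_I. \tag{2}$$
Indeed, Jensen's inequality gives $\langle1/w\rangle_\lambda^{-1}\le|a(\lambda)|^2\le\langle w\rangle_\lambda$, and
$$\langle w\rangle_\lambda\lesssim\langle1/w\rangle_\lambda^{-1}\lesssim\langle1/w\rangle_I^{-1}\le\langle|a|\rangle_I^2\le\langle w\rangle_I\lesssim\langle w\rangle_\lambda .$$
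Comparing the means of $w$ and of $1/w$ over arcs $J\subset I$ also gives
$$\delta_J\le(|I|/|J|)^{1/2}\delta_I,\qquad \delta_I\le C(|I|/|J|)^{1/2}\delta_J. \tag{3}$$

### Transfer to an explicit norm

For $F\in H^2$ define
$$\|F\|_*^2=\|F\|^2-\|T_{\bar b}F\|^2=\|aF\|^2+\|H_{\bar b}F\|^2. \tag{4}$$
For $G\in H^2$, expanding the squares gives $\|F-bG\|^2+\|aG\|^2=\|F\|_*^2+\|G-T_{\bar b}F\|^2$. Thus
$$\|F\|_*^2=\min_{G\in H^2}\big(\|F-bG\|^2+\|aG\|^2\big). \tag{5}$$
It follows that $\|bG\|_*\le\|aG\|$, and that $\|gF\|_*\le\|g\|_\infty\|F\|_*$ for $g\in H^\infty$.

**Lemma 1.** *Let $M$ be a self-adjoint contraction on $H^2$. Its norm $\|M\|_b$ on $\mathcal H(b)$, possibly infinite, equals its norm on $(H^2,\|\cdot\|_*)$. Moreover,*
$$\tau(M)\le\|M\|_b\le\big(1+\tau(M)^2\big)^{1/2},\qquad\text{where}\quad \tau(M)=\sup_{0\ne G\in H^2}\frac{\|M(bG)\|_*}{\|aG\|}.$$

*Proof.* The operator $R=(1-T_bT_{\bar b})^{1/2}$ satisfies $\|RF\|=\|F\|_*$, and is injective by (4). So $\|M\|_b\le K$ means that $MR=RQ$ for some $Q$ with $\|Q\|\le K$. By Douglas's factorization lemma, this is equivalent to $MR^2M\le K^2R^2$, that is, to $\|MF\|_*\le K\|F\|_*$ for all $F$.

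The lower bound now follows from $\|bG\|_*\le\|aG\|$. For the upper bound, combine $\|MF\|_*\le\|F-bG\|+\tau(M)\|aG\|$ with (5). ∎

Let $\Pi_nF=\sum_{k<n}\widehat F(k)z^k$ for any power series $F$. By Banach–Steinhaus and the density of polynomials, (i) is equivalent to $\sup_n\|\Pi_n\|_b<\infty$.

## 3. Necessity: (i) implies (iii)

Fix $\lambda\in\mathbb D$. For $n\in\mathbb Z$ write
$$\bar z^nb=m_n+p_n+q_n,\qquad m_n=\langle\bar z^nb\rangle_\lambda,\quad p_n,\bar q_n\in\omega H^2,$$
and put
$$A_n=\langle|p_n|^2\rangle_\lambda^{1/2},\qquad B_n=\langle|q_n|\rangle_\lambda,\qquad \delta=\langle w\rangle_\lambda^{1/2}.$$
Note that $B_n$ is an $L^1$ mean, and that $B_n=0$ for $n\le0$.

**Lemma 2 (rank-one bound).** *For $n\ge1$,*
$$\|\Pi_n(\phi\kappa)\|\,(\delta^2+A_n^2)^{1/2}\le2\|\Pi_n\|_b .$$

*Proof.* Let $F\in H^2$ and $y=\bar z^n\Pi_nF$, so that $y\perp H^2$. Then
$$\omega\Pi_nF-\Pi_n(\omega F)=(1-\Pi_n)(\omega\Pi_nF)=z^nP_+(\omega y).$$
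The function $P_+(\omega y)$ is orthogonal to $\omega H^2$, so it is a multiple of $\kappa$. The coefficient is $\int y\omega\bar\kappa=\int yz\kappa=\widehat{F\kappa}(n-1)$. By Lemma 1,
$$|\widehat{F\kappa}(n-1)|\,\|z^n\kappa\|_*\le2\|\Pi_n\|_b\|F\|_* .$$
Take $F=bG$ and put $g=aG$. Then $F\kappa=g\phi\kappa$ and $\|F\|_*\le\|g\|$. Such $g$ are dense in $H^2$, so the supremum of $|\widehat{g\phi\kappa}(n-1)|/\|g\|$ over them is $\|\Pi_n(\phi\kappa)\|$. Finally, $\|z^n\kappa\|_*^2=\delta^2+A_n^2$ by (4). ∎

Assume (i). Letting $n\to\infty$ in Lemma 2 shows that $\phi\in H^2$ and $\langle|\phi|^2\rangle_\lambda\langle w\rangle_\lambda\le C$. Since $1/w=1+|\phi|^2$, we obtain $w\in A_2$.

Next, for $n\ge1$,
$$q_n\kappa=P_-(\bar z^nb\kappa)=P_-\big(a\bar z^n\Pi_n(\phi\kappa)\big).$$
Cauchy–Schwarz and the boundedness of $P_-$ on $L^2(1/w)$ give
$$B_n\le\delta\|q_n\kappa/a\|\le C\delta\|\Pi_n(\phi\kappa)\|.$$
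Together with Lemma 2, this yields
$$A_nB_n\le C\delta\qquad(n\in\mathbb Z). \tag{6}$$
In view of (2), the next lemma completes the proof of (iii).

**Lemma 3 (rigidity).** *If (6) holds, there are $N'\in\mathbb Z$ and $c\in\mathbb C$ with $\langle|b-cz^{N'}|\rangle_{I_\lambda}\le C\delta$.*

*Proof.* After a rotation, $\lambda=r=1-h\ge0$. Put $I=I_\lambda$. We may assume that $\delta$ is below any fixed threshold, since otherwise $c=0$ works. The Poisson kernel is at least $h/2$, so $h\le C\delta^2$. Thus $h$ is small too, and in particular $r\ge1/2$.

We have $m_n=\sum_k\widehat b(k)r^{|k-n|}$, and
$$p_n=\sum_{k\ge n}\widehat b(k)(z^{k-n}-r^{k-n}),\qquad q_n=\sum_{k\le n}\widehat b(k)(\bar z^{\,n-k}-r^{n-k}).$$
Therefore
$$p_n-zp_{n+1}=(z-r)\frac{m_{n+1}-rm_n}{1-r^2},\qquad q_n-\bar zq_{n-1}=(\bar z-r)\frac{m_{n-1}-rm_n}{1-r^2}. \tag{7}$$
For $j\ge0$, orthogonality gives
$$m_{n-j}-r^jm_n=\langle q_nz^j\rangle_\lambda,\qquad m_{n+j}-r^jm_n=\langle p_n(\bar z^j-r^j)\rangle_\lambda .$$
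Since $\langle|z^j-r^j|^2\rangle_\lambda=1-r^{2j}\le2jh$, it follows that
$$|m_{n-j}-r^jm_n|\le B_n,\qquad |m_{n+j}-r^jm_n|\le\sqrt{2jh}\,A_n. \tag{8}$$

*Step 1: some $|m_n|$ exceeds $1/2$.* Suppose not. We have $\langle|q_n|^2\rangle_\lambda=\langle\bar z^nb\,\bar q_n\rangle_\lambda\le B_n$, so
$$1-\delta^2\le|m_n|^2+A_n^2+B_n .$$
For $\delta\le1/2$ this gives $A_n^2+B_n\ge1/2$ for all $n$. In particular $A_0>1/2$. On the other hand, $A_n=\|P_-(z^n\bar b\kappa)\|\to0$ as $n\to+\infty$.

The first fraction in (7) equals $\int b\bar z^{n+1}(1-r\bar z)^{-1}$. Hence
$$|A_n-A_{n+1}|\le\|\kappa\|_{L^1}=O\big(\sqrt h\log(2/h)\big),$$
which is at most $1/4$ for small $\delta$. So some $n$ has $1/4\le A_n\le1/2$, and then $B_n\ge1/4$. This contradicts (6) for small $\delta$.

*Step 2: estimates around the largest coefficient.* Since $m_n\to0$ as $|n|\to\infty$, we can choose $N$ maximizing $|m_N|$. Let $L$ be the power of $2$ with $1\le Lh<2$. For $1\le k\le L$,
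$$|m_N-r^km_{N\pm k}|\ge\tfrac12(1-r^k)\ge kh/6 .$$
By (8), $B_{N+k}\ge kh/6$ and $A_{N-k}\ge\sqrt{kh}/(6\sqrt2)$. Then (6) gives
$$A_{N+k}\le\frac{C\delta}{kh},\qquad B_{N-k}\le\frac{C\delta}{\sqrt{kh}}. \tag{9}$$
Put $\mu_j^\pm=r^{-j}m_{N\pm j}$. Apply (8) at $n=N\pm k$, and use (9) and $r^{-2L}\le C$. This yields
$$|\mu_j^\pm-\mu_k^\pm|\le\frac{C\delta}{\sqrt{kh}}\qquad(1\le k\le L,\ \ k\le j\le2k). \tag{10}$$

*Step 3: $\bar z^Nb$ is nearly affine on $I$.* Iterating (7) gives
$$p_N=z^Lp_{N+L}+\frac{r(z-r)}{1-r^2}\sum_{j=0}^{L-1}(rz)^j(\mu_{j+1}^+-\mu_j^+).$$
By (9), the first term has mean modulus at most $C\delta$ on $I$.

For $z\in I$ we have $|z-r|=|1-rz|\le Ch$. The numbers $\gamma_j=(rz)^j-1$ therefore satisfy $\gamma_0=0$ and $|\gamma_{j+1}-\gamma_j|\le Ch$. Summation by parts and (10) give
$$\Big|\sum_{j=k}^{2k-1}\gamma_j(\mu_{j+1}^+-\mu_j^+)\Big|\le Ckh\max_{k\le j\le2k}|\mu_j^+-\mu_k^+|\le C\delta\sqrt{kh}.$$
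The sum of these bounds over $k=1,2,4,\dots,L/2$ is at most $C\delta$. So, with mean error at most $C\delta$ on $I$, the function $p_N$ equals
$$\frac{r(z-r)}{1-r^2}(\mu_L^+-\mu_0^+).$$
The same argument applies to $q_N$, with $\bar z$ and $\mu_j^-$, using $B_{N-L}\le C\delta$.

Parametrize $I$ by $z=e^{ihx}$ with $|x|<\pi$. Then $(z-r)/h=1+ix+O(h)$. Since $h\le C\delta^2$, we obtain
$$\bar z^Nb=c_0+c_1x+\rho,\qquad |c_0|+|c_1|\le C,\qquad\langle|\rho|\rangle_I\le C\delta .$$

*Step 4: from affine to exponential.* As $\langle1-|b|^2\rangle_I\le C\delta^2$, the polynomial $|c_0+c_1x|^2-1$ has $L^1(-\pi,\pi)$ norm $O(\delta)$. Its coefficients $|c_0|^2-1$, $2\operatorname{Re}(c_1\bar c_0)$ and $|c_1|^2$ are therefore $O(\delta)$.

Hence $c_1/c_0=i\xi+O(\delta)$, with $\xi$ real and $\xi^2=O(\delta)$. It follows that $c_0+c_1x=c_0e^{i\xi x}+O(\delta)$. Choose an integer $k$ with $|k-\xi/h|\le1$. Then $e^{i\xi x}=z^k+O(h)$ on $I$, so $c=c_0$ and $N'=N+k$ work. ∎

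## 4. Sufficiency, and condition (ii)

Assume (iii). For each arc $I$, choose $N_I\in\mathbb Z$ and $c_I\in\mathbb C$ with
$$\langle|b-c_Iz^{N_I}|\rangle_I\le C\delta_I .$$
The numbers $c_I$ are uniformly bounded.

There is $\varepsilon_0>0$ such that
$$J\subset I,\quad|I|\le3|J|,\quad\delta_J\le\varepsilon_0\quad\Longrightarrow\quad|N_I-N_J|\le C\delta_J/|J|. \tag{11}$$
To see this, note that $\langle|b|\rangle_J\ge1-\delta_J^2$, so $|c_J|\ge1/2$ when $\varepsilon_0$ is small. Put $k=N_J-N_I$. Comparing the two approximations on $J$ and using (3) gives $\inf_c\langle|z^k-c|\rangle_J\le C\delta_J$. On the other hand, the triangle inequality gives
$$\inf_c\langle|z^k-c|\rangle_J\ge\int_0^1\!\!\int_0^1\big|\sin\big(\pi k|J|(s-t)\big)\big|\,ds\,dt\gtrsim\min(1,|k||J|).$$
This proves (11).

**Lemma 4 (one degree per component).** *There is $\varepsilon\in(0,a(0))$ such that each component $\Omega$ of $\{\lambda\in\mathbb D:|a(\lambda)|<\varepsilon\}$ has an integer $N_\Omega$ with*
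$$\inf_c\langle|\bar z^{N_\Omega}b-c|\rangle_{I_\lambda}\le C\delta_{I_\lambda}\qquad(\lambda\in\Omega).$$
*The constant is independent of $\Omega$.*

*Proof.* Constants in this proof do not depend on $\varepsilon$. Since $\Omega$ is connected and $0\notin\Omega$, the set $U=\bigcup_{\mu\in\Omega}I_\mu$ is an arc, possibly $\mathbb T$. Put $N_\Omega=N_U$.

Fix $\lambda\in\Omega$. Then $|I_\lambda|<|U|$, because $\Omega$ is open. Let $s\ge0$ be the largest integer with $2^s|I_\lambda|<|U|$. For $0\le k\le s$, let $J_k$ be the open arc concentric with $I_\lambda$ of length $2^k|I_\lambda|$.

We claim that $\delta_{J_k}\le C\varepsilon$. By (2), $\delta_{I_\mu}\le C\varepsilon$ for all $\mu\in\Omega$, which covers $k=0$.

For $k\ge1$, some $\mu\in\Omega$ has $I_\mu\not\subset J_k$. Follow a path in $\Omega$ from $\lambda$ to $\mu$, and stop when the corresponding arc first reaches an endpoint of $J_k$. The arcs along the stopped path lie in $J_k$ and cover an open half $J'$ of $J_k$. Every compact subarc of $J'$ has a finite subcover of multiplicity at most two. Hence $\int_{J'}w\le C\varepsilon^2|J_k|$, and (3) proves the claim.

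The arc $U'=U\cup J_s$ satisfies $|U'|\le3|J_s|\le3|U|$. So $\delta_U\asymp\delta_{J_s}\le C\varepsilon$ by (3). For small $\varepsilon$, we can apply (11) to each of $J_k\subset J_{k+1}$, $J_s\subset U'$ and $U\subset U'$. Using (3) once more,
$$|N_{J_0}-N_U|\le C\sum_{k=0}^s\frac{\delta_{J_k}}{|J_k|}\le C\frac{\delta_{J_0}}{|J_0|}\sum_{k\ge0}2^{-k/2}.$$
Thus $z^{N_{J_0}-N_U}$ is within $C\delta_{J_0}$ of a constant on $J_0=I_\lambda$, which proves the lemma. ∎

Fix this $\varepsilon$. Choose a smooth $\eta:\mathbb R\to[0,1]$ with $\eta(t)=1$ for $t\le\varepsilon^2/4$ and $\eta(t)=0$ for $t\ge\varepsilon^2/2$. For any union $O$ of components of $\{|a|<\varepsilon\}$, define on $\mathbb D$
$$\chi_O=\eta(|a|^2)\,\mathbf 1_O .$$

**Lemma 5 (cutoffs).** *The function $\chi=\chi_O$ has radial limits $\chi^*$ almost everywhere. With $C$ independent of $O$,*
$$\langle|\chi^*-\chi(\lambda)|^2\rangle_\lambda\le C\langle w\rangle_\lambda\qquad(\lambda\in\mathbb D).$$

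*Proof.* Consider a radius along which $a$ has a limit. If the limit has modulus less than $\varepsilon$, the radius eventually stays in one component. Otherwise $\chi$ eventually vanishes on it. In both cases $\chi$ has a limit.

Near each point of $\mathbb D$, the function $\chi$ is either identically $0$ or identically $\eta(|a|^2)$. For smooth $\Phi$ we have
$$\Delta\Phi(|a|^2)=\big(\Phi'(|a|^2)+|a|^2\Phi''(|a|^2)\big)\,\Delta|a|^2 .$$
So there is a constant $C$, depending only on $\eta$, such that $C|a|^2-(\chi-c)^2$ is bounded and subharmonic for every $c\in[0,1]$. Its value at $\lambda$ is at most the Poisson integral of its radial limits. Take $c=\chi(\lambda)$. ∎

**Lemma 6.** *For every component $\Omega$ and every $\lambda\in\Omega$ with $|a(\lambda)|\le\varepsilon/2$,*
$$\operatorname{Var}_\lambda(\bar z^{N_\Omega}b)\le C\langle w\rangle_\lambda .$$

*Proof.* Put $v=\bar z^{N_\Omega}b$ and $u=\chi_\Omega^*v$. By Lemma 5 and (2), for all $\mu\in\mathbb D$,
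$$\langle|u-\chi_\Omega(\mu)v|\rangle_{I_\mu}\le C\delta_{I_\mu}.$$
If $\mu\notin\Omega$, then $\chi_\Omega(\mu)=0$. If $\mu\in\Omega$, then Lemma 4 applies. In either case $\inf_c\langle|u-c|\rangle_{I_\mu}\le C\langle|a|\rangle_{I_\mu}$.

Bloom's theorem for $u$ and $\bar u$, together with (1), gives $\operatorname{Var}_\lambda u\le C\|a\kappa_\lambda\|^2=C\langle w\rangle_\lambda$. Since $\chi_\Omega(\lambda)=1$, Lemma 5 also gives $\langle|u-v|^2\rangle_\lambda\le C\langle w\rangle_\lambda$. ∎

### Proof that (ii) and (iii) are equivalent

We have the identity
$$1-|\langle\bar z^Nb\rangle_\lambda|^2=\langle w\rangle_\lambda+\operatorname{Var}_\lambda(\bar z^Nb).$$
Since $\langle w\rangle_\lambda\langle1/w\rangle_\lambda\ge1$, condition (ii) says exactly that $w\in A_2$ and
$$\inf_N\operatorname{Var}_\lambda(\bar z^Nb)\le C\langle w\rangle_\lambda\qquad(\lambda\in\mathbb D).$$
This implies (iii) by (2) and Cauchy–Schwarz. Conversely, under (iii) the last inequality follows from Lemma 6 when $|a(\lambda)|\le\varepsilon/2$. It is trivial otherwise, since then $\langle w\rangle_\lambda\ge\varepsilon^2/4$. ∎

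### Proof that (iii) implies (i)

Fix $n\ge1$ and put $\beta=\bar z^nb$. Let $O$ be the union of the components with $N_\Omega\ge n$, and set
$$\psi=\chi_O^*,\qquad u_1=\psi\beta,\qquad u_2=(1-\psi)\bar\beta .$$
For each $\lambda$ there are $g_1,g_2\in H^\infty$ with $\langle|u_i-g_i|^2\rangle_\lambda\le C\langle w\rangle_\lambda$.

Indeed, if $|a(\lambda)|>\varepsilon/2$, take $g_1=g_2=0$. Otherwise $\lambda$ lies in a component $\Omega$. Put $c=\langle\bar z^{N_\Omega}b\rangle_\lambda$. By Lemmas 5 and 6, the following choices work.

* If $N_\Omega\ge n$, then $\chi_O(\lambda)=1$. Take $g_1=cz^{N_\Omega-n}$ and $g_2=0$.
* If $N_\Omega<n$, then $\chi_O(\lambda)=0$. Take $g_1=0$ and $g_2=\bar cz^{n-N_\Omega}$.

By (1),
$$\operatorname{Var}_\lambda P_-u_i=\|H_{u_i-g_i}\kappa_\lambda\|^2\le C\langle w\rangle_\lambda .$$
By (2), Bloom's theorem applies to $P_-u_1$ and $P_-u_2$. It applies to $\psi$ by Lemma 5. Since $H_{u_i}=H_{P_-u_i}$ on polynomials, density gives
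$$\|H_{u_i}G\|\le C\|aG\|\quad(G\in H^2),\qquad\|[\psi,P_+]F\|\le C\|aF\|\quad(F\in L^2), \tag{12}$$
with $C$ independent of $n$.

Now let $G\in H^2$ and $Y=P_+(\beta G)$. Then $(1-\Pi_n)(bG)=z^nY$, and by (4),
$$\|z^nY\|_*^2=\|aY\|^2+\|P_-(\bar\beta Y)\|^2 .$$
Since $w\in A_2$, we have $\|aY\|\le C\|aG\|$. For the second term, write
$$\psi Y=[\psi,P_+](\beta G)+\psi\beta G-H_{u_1}G .$$
Using $\bar\beta=u_2+\bar\beta\psi$ and $|\beta|^2=1-w$, we get
$$P_-(\bar\beta Y)=H_{u_2}Y+P_-\Big(\bar\beta\big([\psi,P_+](\beta G)-H_{u_1}G\big)\Big)+[\psi,P_+]G-P_-(w\psi G).$$
By (12) and $w\le|a|$, every term has norm at most $C\|aG\|$. So $\tau(1-\Pi_n)\le C$, and Lemma 1 gives $\sup_n\|\Pi_n\|_b<\infty$. This completes the proof of Theorem A. ∎

## 5. A family with a sharp threshold

Fix $s>1$. Put $t_j=2^{-j}$ and $\ell_j=t_j^s$, using only those $j\ge1$ for which $\ell_j\le t_j/100$. Let $Z_j=\{e^{it}:|t-t_j|\le\ell_j\}$. Define
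$$w(e^{it})=\tfrac12\big(|t-t_j|/\ell_j\big)^{1/2}\ \text{ on }Z_j,\qquad w=\tfrac12\ \text{ elsewhere}.$$
Let $b_0$ be outer with $|b_0|^2=1-w$. Put $S(z)=\exp\big(-\frac{1+z}{1-z}\big)$ and $b=Sb_0$.

**Proposition 7.** *For every $s>1$ we have $1-|b|^2\in A_2$. All Taylor series converge in $\mathcal H(b)$ if and only if $s\ge3/2$. If $s<2$, then $(a,b)$ is not a corona pair, so $\mathcal H(b)\ne aH^2$.*

*Proof.* The tripled arcs $3Z_j$ are disjoint. On an arc $I\subset3Z_j$, the weight is comparable to $(|t-t_j|/\ell_j)^{1/2}$. So $\langle w\rangle_I\langle1/w\rangle_I\le C$ and $\delta_I\gtrsim(|I|/\ell_j)^{1/4}$.

If $I$ lies in no $3Z_j$, then whenever it meets $Z_j$ it contains a part of $3Z_j\setminus Z_j$ of length $|Z_j|$. Hence $\langle w\rangle_I\asymp\langle1/w\rangle_I\asymp1$. Thus $w\in A_2$, and only arcs $I\subset3Z_j$ matter in (iii).

Next, $|b_0(\lambda)|^2\ge1/2$ and
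$$\operatorname{Var}_\lambda b_0\le1-|b_0(\lambda)|^2\le-\langle\log(1-w)\rangle_\lambda\le2\langle w\rangle_\lambda .$$
So (iii) is equivalent to $\inf_{c,N}\langle|S-cz^N|\rangle_I\le C\delta_I$. Here $S(e^{it})=e^{-i\cot(t/2)}$, and the second derivative of $\cot(t/2)$ is asymptotic to $4t^{-3}$ as $t\to0$.

Suppose $s\ge3/2$ and $I\subset3Z_j$. Linearize the phase and round its slope to an integer. The error is at most
$$C\big(|I|^2t_j^{-3}+|I|\big)\le C|I|/\ell_j\le C\delta_I .$$
So (iii) holds.

Suppose $s<3/2$, and let $I_j$ be the arc $t=t_j+t_j^{3/2}x$, $|x|<1$. Then $\delta_{I_j}\to0$. On $I_j$, the function $\cot(t/2)$ equals an affine function of $x$ plus $2x^2+o(1)$. By compactness and the Riemann–Lebesgue lemma, $e^{-2ix^2}$ has positive distance in $L^1(-1,1)$ from $\{ce^{i\xi x}:c\in\mathbb C,\ \xi\in\mathbb R\}$. So (iii) fails.

Finally, if $s<2$, choose $\sigma\in(s,2)$ and put $\lambda_j=(1-t_j^\sigma)e^{it_j}$. Then $-\log|S(\lambda_j)|\asymp t_j^{\sigma-2}\to\infty$, and $a(\lambda_j)\to0$ by (2). ∎

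## 6. Dilations: proof of Theorem B

We have $(bG)_r=\phi_r(aG)_r$, and $aH^2$ is dense in $H^2$. Therefore
$$\tau(D_r)=\sup_{g\in H^2,\ \|g\|\le1}\|\phi_rg_r\|_* .$$
By (1) and (4), $\Lambda(r)=\sup_{|\lambda|\le r}\|\phi_r\kappa_\lambda\|_*$. In view of Lemma 1, it suffices to prove
$$\tfrac12\Lambda(r)\le\tau(D_r)\le2\sqrt e\,\Lambda(r).$$

*Lower bound.* For $|\lambda|\le r$,
$$\kappa_\lambda=\frac{1-r\bar\lambda z}{1-\bar\lambda z}\,(\kappa_\lambda)_r ,$$
and the first factor has $H^\infty$ norm at most $2$. So $\|\phi_r\kappa_\lambda\|_*\le2\tau(D_r)$.

*Upper bound.* We pass from a contraction to a Hankel operator, as in the proof of the Weiss conjecture for contractions [JP]. Let $X$ be the Hilbert space completion of $(H^2,\|\cdot\|_*)$. Let $T$ be multiplication by $rz$ on $X$, so that $\|T\|\le r<1$. By telescoping, the map
$$Vx=\sum_{j\ge0}\bar\zeta^{\,j+1}(1-T^*T)^{1/2}T^jx$$
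is an isometry of $X$ into $H^2_-(X)$. It satisfies $VTx=P_-(\zeta Vx)$.

Hence $\Gamma g=V(\phi_rg_r)$ satisfies $\Gamma(zg)=P_-(\zeta\,\Gamma g)$. So $\Gamma$ is a Hankel operator, of norm $\tau(D_r)$.

For every $\mu\in\mathbb D$ we have $(\kappa_\mu)_r=c\,\kappa_{r\mu}$ with $0<c\le1$. Thus $\|\Gamma\kappa_\mu\|\le\Lambda(r)$, and the Bonsall–Treil theorem gives the upper bound.

Finally, $\Lambda(r)\le\|\phi_r\|_\infty$, so $\Lambda$ is bounded away from $r=1$. The convergence criterion now follows from Banach–Steinhaus and the density of polynomials. ∎

**Remark.** Suppose $(a,b)$ is a corona pair. The corona theorem gives $ag_1+bg_2=1$ with $g_1,g_2\in H^\infty$. Taking $G=g_2F$ in (5) shows that $\|F\|_*\asymp\|aF\|$. By the maximum principle, the criterion of Theorem B then reduces to
$$\sup_{0<r<1}\ \sup_{|\lambda|=r}\ \langle w|\phi_r|^2\rangle_\lambda<\infty .$$
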